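# Almost all coefficients of the large powers of the Euler Product are non-zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_k(s)$ be the $k$-th coefficient of the $s$-th power of the Euler Product. After the work of Kostant, Han, Heim and Neuhauser, it is known that $f_k(s)\ne0$ when $k$ is less than about $s/9.72$. No result valid for all complex $s$ can go beyond such a linear range. We enter the range where the coefficients oscillate. For every large real $s$ we prove that $f_k(s)\neq0$ for almost all $k\le s^{3/2-\varepsilon}$. We also prove that the polynomial $f_k$, of degree $k$, has only $o(k)$ zeros in any given number field. The main tool is an expansion of $f_k(s)$ over the modular orbit of $e^{2\pi i/3}$, uniform in $k$ and $s$.

**Summary**

§1. Introduction. The Main Theorem. Selected results.
§2. Basic facts and consequences.
§3. An expansion over the orbit of $\rho$.
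§4. The case where $k/s$ is bounded.
§5. Proof of the Main Theorem.
§6. Zeros in number fields.

## 1. Introduction

Write
$$\prod_{m\ge1}(1-q^m)^s=\sum_{k\ge0}f_k(s)\,q^k. \tag{1.1}$$
Each $f_k$ is a polynomial of degree $k$. Nekrasov and Okounkov [NO06], Westbury [We06] and Han [Ha08] found that
$$f_k(s)=\sum_{\lambda\vdash k}\ \prod_{v\in\lambda}\Bigl(1-\frac{s+1}{h_v^2}\Bigr), \tag{1.2}$$
where $h_v$ is the hook length of the box $v$. This formula interpolates the Macdonald identities of type $A$ [Ma72].

The classical problem about these numbers is to decide when they vanish. Most of them do for $s=1$ and $s=3$, by the identities of Euler and Jacobi. Serre [Se85] showed that the positive even exponents with this property are $2,4,6,8,10,14,26$. Wang [Wa26] proved that for odd $s\ge5$ a positive proportion of the coefficients is non-zero. Sporadic zeros exist, such as $f_{53}(15)=0$ (see [HNW18]). Lehmer's conjecture [Le47] says that there is none for $s=24$. All these statements concern one fixed exponent.

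Much less is known when $s$ varies. Kostant [Ko04] proved that $f_k(t^2-1)\ne0$ for integers $t\ge\max(k,4)$. Han [Ha08] deduced from (1.2) that $f_k(s)\neq 0$ for real $s>k^2-1$, and pointed out the difficulty of factorizing $f_k$. Heim and Neuhauser [HN20; HN24] obtained $f_k(s)\ne0$ for all complex $s$ with $|s|>C(k-1)$, where $C$ is close to $9.72$. These proofs work because there is little or no cancellation. Their range cannot be more than linear, since the mean of the zeros of $f_k$ is $3(k-1)/2$.

The present paper treats the range where cancellation does occur. Let $Z(s,X)$ be the number of integers $k$ with $1\le k\le X$ and $f_k(s)=0$.

**Theorem 1.1 [Main].**

(i) *Let $\varepsilon>0$. As the real number $s$ tends to $+\infty$, we have $Z(s,X)/X\to0$ uniformly for $1\le X\le s^{3/2-\varepsilon}$.*

(ii) *As $k\to\infty$, the number of integers $s$ such that $f_k(s)=0$ is $o(k)$.*

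No exponent is excluded in (i), and no index is excluded in (ii). We single out three further results, proved in Sections 5, 6 and 3.

**Theorem 1.2 [=5.4].** *For every $\varepsilon>0$ and all real $s,X\ge1$ we have*
$$Z(s,X)\ll_\varepsilon s^{1/3}X^{2/3}+X^3s^{\varepsilon-3}.$$

**Theorem 1.3 [=6.1].** *For every number field $K$, the polynomial $f_k$ has $o(k)$ distinct zeros in $K$.*

For the third result, let $q=e^{2\pi i\tau}$ and $L(\tau)=\sum_{m\geq 1}\log(1-q^m)$, so that the Dedekind function is $\eta(\tau)=e^{\pi i\tau/12+L(\tau)}$. Put $\rho=e^{2\pi i/3}$ and
$$\xi=4\sqrt3\,\pi\Bigl(\frac ks+\frac1{24}\Bigr),\qquad M=|\eta(\rho)|^s(e\xi)^{s/4},\qquad d_N=\frac{\xi}{N}-1. \tag{1.3}$$
For an integer $N\ge1$ let
$$\mathcal O_N=\Bigl\{\frac{b+i\sqrt3}{2N}\ :\ b\bmod 2N,\quad b^2\equiv-3 \pmod{4N}\Bigr\}.$$
For $z\in\mathcal O_N$ put
$$\chi_z=\exp\bigl(is\operatorname{Im}L(z)-2\pi ik\operatorname{Re}z\bigr). \tag{1.4}$$

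**Theorem 1.4 [=3.4].** *There are absolute constants $d_0,c,C>0$ such that, for all $k\ge0$ and all real $s\ge1$,*
$$f_k(s)=M\Bigl(\sqrt{\frac{12\pi}{s}}\sum_{N:\,|d_N|\le d_0}\frac{e^{-sd_N^2/8}}{N}\sum_{z\in\mathcal O_N}\chi_zW_z+O(e^{-cs})\Bigr).$$
*The $W_z$ are explicit integrals with $W_z\ll e^{Cs|d_N|^3}$. If $s|d_N|^3\le1$, then $W_z=1+O(s^{-1/2}+s|d_N|^3)$.*

These results fall short of Lehmer's conjecture. They bound the number of zeros without excluding any particular one, and they say nothing when $s$ is fixed and $k\to\infty$.

Several ingredients are borrowed. The saddle point method for large powers is classical [FS09], and so is the choice of contours by Morse theory [PW13]. Szemerédi's theorem was applied to zeros of recurrent sequences by Bézivin [Be89]. In §5 we split the indices into progressions and count the zeros of an analytic interpolation on each of them, which is an archimedean form of Skolem's method. The congruence used in §6 is due to Heim, Luca and Neuhauser [HLN19].

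## 2. Basic facts and consequences

*2.1. Integral form.* We write $y=\operatorname{Im}\tau$, and $\sigma(n)$ for the sum of the divisors of $n$. Then
$$L'(\tau)=-2\pi i\sum_{n\ge1}\sigma(n)q^n. \tag{2.1}$$
Let $\mathcal C$ be the quotient of the upper half-plane by $\tau\mapsto\tau+1$. For any horizontal circle $\gamma$ on this cylinder,
$$f_k(s)=\int_\gamma e^{sL(\tau)-2\pi ik\tau}\,d\tau. \tag{2.2}$$

*2.2. The linear range.* We need only a weak form of the theorem of Heim and Neuhauser, and we recall their argument.

**Lemma 2.1.** *If $k\geq 1$ and $|s|\ge40k$, then $f_k(s)\ne0$.*

*Proof.* By (2.1), $nf_n=-s\sum_{j=1}^n\sigma(j)f_{n-j}$, with $f_0=1$. We show by induction that $|f_n|\ge20|f_{n-1}|$ for $1\le n\le k$. Indeed,
$$n|f_n|\ge|s|\,|f_{n-1}|\Bigl(1-\sum_{j\ge2}j^2\,20^{1-j}\Bigr)\ge20k\,|f_{n-1}|.\qquad\square$$

*2.3. Specialization for $s=t^2-1$.* Only $t$-cores contribute to (1.2) in this case. The Main Theorem gives the following statement, to be compared with Kostant's range $k\le t$.

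**Corollary 2.2.** *Let $0<\varepsilon<1$. As the integer $t$ tends to infinity, the sum*
$$\sum_{\lambda}\ \prod_{v\in\lambda}\Bigl(1-\frac{t^2}{h_v^2}\Bigr),$$
*taken over the $t$-cores of $k$, is non-zero for all but $o(t^{3-\varepsilon})$ of the integers $k\le t^{3-\varepsilon}$.*

*2.4. Lehmer's problem on average.*

**Corollary 2.3.** *Let $0<\varepsilon<1$ and $1\le X\le S^{3/2-\varepsilon}$. Among the pairs of integers $1\le k\le X$, $1\le s\le S$, the proportion with $f_k(s)=0$ tends to $0$ as $S\to\infty$.*

*Proof.* The exponents $s<S^{1-\varepsilon/3}$ are negligible. For the others $X\le s^{3/2-\varepsilon/2}$, and Theorem 1.1(i) applies. $\square$

## 3. An expansion over the orbit of $\rho$

All constants in this section are absolute.

*3.1. The function $\eta$ near the orbit.* There is only one class of positive binary quadratic forms of discriminant $-3$. Hence the image in $\mathcal C$ of the orbit $SL_2(\mathbb Z)\rho$ is the union of the sets $\mathcal O_N$. We call $N$ *admissible* if $\mathcal O_N\neq\emptyset$. The cardinality of $\mathcal O_N$ is at most the number of divisors of $N$. Its points have imaginary part $y_N=\sqrt3/(2N)$.

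The function $\Psi(\tau)=y^{1/4}|\eta(\tau)|$ is invariant under $SL_2(\mathbb Z)$ and tends to $0$ as $y\to\infty$. The next lemma is known [OPS88]. We include a short proof.

**Lemma 3.1.** *The function $\Psi$ attains its maximum exactly on the orbit of $\rho$.*

*Proof.* In the standard fundamental domain put $x=\operatorname{Re}\tau$ and $r=e^{-2\pi y}\le e^{-\pi\sqrt3}$. The derivative
$$\partial_x\log\Psi=2\pi\sum_{n\geq 1}\sigma(n)r^n\sin2\pi nx$$
has the sign of $\sin 2\pi x$, because $|\sin2\pi nx|\le n|\sin2\pi x|$. So every maximum lies on $x=\pm1/2$.

On these lines $y\,\partial_y\log\Psi=\frac14-\frac{\pi}{12}yE_2$, where $E_2=1-24\sum\sigma(n)(-r)^n$. Moreover,
$$\partial_y(yE_2)\ge1-48\pi y\sum_{n\geq 1} n\sigma(n)r^n>0 .$$
Thus $y\,\partial_y\log\Psi$ is strictly decreasing. It vanishes at $\rho$, which is fixed by a rotation of order $3$ preserving $\Psi$. $\square$

**Lemma 3.2.** *There is a holomorphic function $G$ without zeros in the unit disc, with $G(0)=1$ and $G'(0)\ne0$, having the following property. To each $z\in\mathcal O_N$ is attached a number $\omega_z$ of modulus $1$ such that, for $|w|\le1/2$,*
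$$\log\eta(z+y_Nw)=\log\eta(z)-\tfrac12\log\bigl(1-\tfrac{iw}2\bigr)+\log G(\omega_zt^3),\qquad t=\frac w{w+2i}. \tag{3.1}$$
*For distinct $z,z'\in\mathcal O_N$ we have $|\omega_z-\omega_{z'}|\ge N^{-3}$.*

*Proof.* Put $t_z(\tau)=(\tau-z)/(\tau-\bar z)$ and $H_z(\tau)=(\tau-\bar z)^{12}\eta(\tau)^{24}$. Let $z=A\rho$, where $A\in SL_2(\mathbb Z)$ has bottom row $(m,n)$, and let $\alpha=m\rho+n$. Then $|\alpha|^2=N$ and
$$H_z(A\tau)=\bar\alpha^{-12}H_\rho(\tau),\qquad t_z(A\tau)=\frac{\bar\alpha}{\alpha}\,t_\rho(\tau).$$
Taking $A$ in the stabilizer of $\rho$ shows that $H_\rho$ is a function of $t_\rho^3$. We may therefore write $H_\rho=H_\rho(\rho)\,G(t_\rho^3)^{24}$. For general $A$ we obtain (3.1), with $\omega_z=\alpha^6/N^3$.

If two points of $\mathcal O_N$ have the same $\alpha^6$, their numbers $\alpha$ differ by a unit of $\mathbb Z[\rho]$. The two points then coincide in $\mathcal C$. Distinct elements of $\mathbb Z[\rho]$ are at distance at least $1$, and the separation follows.

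Finally, Ramanujan's identity $q\,dE_2/dq=(E_2^2-E_4)/12$ gives
$$\Bigl(q\frac d{dq}\Bigr)^2\eta^{-2}=\frac{E_4}{144}\,\eta^{-2}.$$
If $G'(0)=0$, then by (3.1) the function $\eta^{-2}$ is linear near $\rho$ up to $O((\tau-\rho)^6)$. This contradicts the fact that $E_4$ has a simple zero at $\rho$. $\square$

*3.2. The local integrals.* Rewrite (3.1) as
$$\log\eta(z+y_Nw)=\log\eta(z)+\frac{iw}4-\frac{w^2}{16}+b_z(w). \tag{3.2}$$
Here $b_z(w)=b(w)+\log G(\omega_zt^3)$, where $b(w)=O(w^3)$ does not depend on $z$. There is a constant $C_0$ such that $|b_z(w)|\le C_0|w|^3$ for $|w|\le1/2$.

Fix $0<\delta\le\min(1/2,\,1/(512C_0))$ so small that the squares
$$Q_z=\{z+y_Nw:\ |\operatorname{Re}w|\le\delta,\ |\operatorname{Im}w|\le\delta\}$$
around the points of the orbit are disjoint. This is possible because the orbit is uniformly discrete for the hyperbolic distance. Define the entire functions
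$$J_z(d)=\int_{-\delta}^{\delta}\exp\Bigl(-\frac{s(w+2id)^2}{16}+sb_z(w)\Bigr)dw. \tag{3.3}$$

**Lemma 3.3.** *Let $d$ be complex with $|d|\le\delta/8$, and let $\Lambda_d$ be the broken line from $-\delta$ through $-2id$ to $\delta$. On $\Lambda_d$ the integrand of (3.3) has modulus at most*
$$\exp\bigl(-s|w+2id|^2/64+32C_0s|d|^3\bigr). \tag{3.4}$$
*Consequently $J_z(d)\ll s^{-1/2}e^{32C_0s|d|^3}$. If $s|d|^3\le1$, then*
$$J_z(d)=\sqrt{16\pi/s}\,\bigl(1+O(s^{-1/2}+s|d|^3)\bigr).$$

*Proof.* Put $u=w+2id$. Both segments make an angle less than $\pi/6$ with the real axis, so $\operatorname{Re}u^2\ge|u|^2/2$. Since $|u|\le2\delta$,
$$|b_z(w)|\le4C_0(|u|^3+8|d|^3)\le|u|^2/64+32C_0|d|^3 .$$
This proves (3.4). Moving the path to $\Lambda_d$ gives the bound for $J_z$. For the last assertion, compare with the Gaussian integral, using $|e^{sb_z}-1|\le s|b_z|e^{s|b_z|}$. $\square$

Put
$$\varphi(d)=\tfrac14\bigl(d^2-d+\log(1+d)\bigr)=d^2/8+O(|d|^3).$$
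Suppose that $|d_N|\le\delta/8$, and let $u_N=|\xi-N|/\xi=|d_N|/(1+d_N)$. For a suitable constant $C_1$ and $P(u)=u^2/8-C_1u^3$ we then have
$$\varphi(d_N)=u_N^2/8+O(u_N^3),\qquad e^{-s\varphi(d_N)}J_z(d_N)\ll e^{-sP(u_N)}. \tag{3.5}$$

By Lemma 3.1 there is $c_1>0$ such that $\Psi\le e^{-2c_1}\Psi(\rho)$ outside the interiors of the squares $Q_z$. We now fix $0<d_0\le\delta/8$ such that
$$d_0^2\le c_1,\qquad 32C_0d_0\le1/8,\qquad P\text{ is increasing on }[0,2d_0]. \tag{3.6}$$

*3.3. The expansion and an example.*

**Theorem 3.4.** *There is $c>0$ such that, for all $k\ge0$ and all real $s\ge1$,*
$$\frac{f_k(s)}M=\sum_{N:\,|d_N|\le d_0}y_N\,e^{-s\varphi(d_N)}\sum_{z\in\mathcal O_N}\chi_zJ_z(d_N)+O(e^{-cs}). \tag{3.7}$$

Theorem 1.4 follows from this and Lemma 3.3, with
$$W_z=\sqrt{s/(16\pi)}\;e^{-s(\varphi(d_N)-d_N^2/8)}J_z(d_N).$$

*Proof.* Let $\nu=k+s/24$ and $Y=s/(8\pi\nu)=\sqrt3/(2\xi)$, so that $y_N=(1+d_N)Y$. The integrand of (2.2) is $\eta(\tau)^se^{-2\pi i\nu\tau}$. At a point of height $y=(1+d)Y$ its modulus is
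$$M\Bigl(\frac{\Psi(\tau)}{\Psi(\rho)}\Bigr)^s\exp\Bigl(\frac s4\bigl(d-\log(1+d)\bigr)\Bigr). \tag{3.8}$$

Start with the circle $y=Y$. It crosses each square $Q_z$ with $z\in\mathcal O_N$ and $|d_N|\le d_0$. Inside such a square, replace it by the horizontal segment through $z$, joined to the circle by two vertical segments along the sides of the square.

By (3.6) and (3.8), the integrand is at most $Me^{-c_1s}$ on the vertical segments. Their total length is $O(1)$, since the widths of these disjoint squares add up to at most $1$.

Consider next a point on the unchanged part of the circle. For each $z\in \mathcal O_N$, either this point is outside $Q_z$, or $|y_N/Y-1|>d_0$. So its hyperbolic distance to the orbit is bounded below. By Lemma 3.1 and (3.8), this part contributes $O(Me^{-cs})$.

On the horizontal segment through $z$ put $\tau=z+y_Nw$. We have $2\pi\nu y_N=s(1+d_N)/4$. By (3.2), the integrand equals its value at $z$ multiplied by
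$$\exp\Bigl(-\frac{sw^2}{16}-\frac{isd_Nw}4+sb_z(w)\Bigr)=e^{-sd_N^2/4}\exp\Bigl(-\frac{s(w+2id_N)^2}{16}+sb_z(w)\Bigr).$$
The value at $z$ has phase $\chi_z$, and its modulus is given by (3.8). This proves (3.7). $\square$

*Example 3.1.* The admissible integers are $1,3,7,13,19,21,\dots$, and $\mathcal O_7=\{(\pm5+i\sqrt3)/14\}$. Let $\theta=\operatorname{Im}L((5+i\sqrt3)/14)$. For $\xi=7+O(s^{-1/2})$ we get
$$f_k(s)=M\sqrt{\frac{12\pi}s}\,\Bigl(\frac27\,e^{-sd_7^2/8}\cos\Bigl(s\theta-\frac{5\pi k}7\Bigr)+O(s^{-1/2})\Bigr).$$

The cosine may be very small on a whole residue class of $k$. For this reason the leading terms are not enough for the Main Theorem, and §5 will use the exact integrals $J_z$.

## 4. The case where $k/s$ is bounded

When $k/s$ is bounded, the error term in (3.7) may dominate, and a different contour is needed. For $\kappa>0$, call a point $\tau\in\mathcal C$ a *saddle* if $L'(\tau)=2\pi i\kappa$.

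*4.1. Generic ratios.* We say that $\kappa$ is *generic* if $L''\neq0$ at every saddle, and if any two distinct saddles $\tau_1,\tau_2\in\mathcal C$ satisfy
$$\tau_1-\tau_2\notin\mathbb Q,\qquad L(\tau_1)-L(\tau_2)\notin2\pi i\mathbb Q. \tag{4.1}$$

**Lemma 4.1.** *All but countably many $\kappa>0$ are generic.*

*Proof.* The function $L''$ has countably many zeros. Away from them, the saddles are described by countably many holomorphic branches $\tau(\kappa)$, each defined on a disc.

Take two branches $\tau_1,\tau_2$ on the intersection of their discs. Suppose that (4.1) fails for uncountably many $\kappa$. Then $\tau_1-\tau_2$ or $L(\tau_1)-L(\tau_2)$ is constant. The derivative of the second function is $2\pi i\kappa$ times that of the first. So in both cases $\tau_1-\tau_2$ is a constant $r$.

By analytic continuation, $L'(\tau+r)=L'(\tau)$ on a half-plane. Then (2.1) gives $e^{2\pi ir}=1$, and the two branches coincide in $\mathcal C$. $\square$

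*4.2. A local asymptotic formula.*

**Lemma 4.2.** *Let $\kappa_0$ be generic. There are $R\ge1$ distinct saddles $\tau_1(\kappa),\dots,\tau_R(\kappa)$, holomorphic near $\kappa_0$, and continuous functions $c_j(\kappa)\ne0$, such that*
$$f_k(s)=s^{-1/2}\sum_{j=1}^Rc_j(\kappa)\,e^{sL(\tau_j(\kappa))-2\pi ik\tau_j(\kappa)}\bigl(1+O(1/s)\bigr) \tag{4.2}$$
*uniformly for large real $s$ and $\kappa=k/s$ near $\kappa_0$.*

*Proof.* Give $\mathcal C$ its complete hyperbolic metric, and consider the harmonic function
$$h=\operatorname{Re}L+2\pi\kappa_0y=\log\Psi-\tfrac14\log y+2\pi\bigl(\kappa_0+\tfrac1{24}\bigr)y. \tag{4.3}$$
Its critical points are the saddles for $\kappa_0$. They are non-degenerate and have index $1$.

We first check the Palais–Smale condition. Take a sequence on which $h$ and the hyperbolic norm of its gradient are bounded. Then $y$ is bounded above, since $h\to+\infty$ as $y\to\infty$. By (4.3), the gradient of $\log\Psi$ is bounded on the sequence. The norm of that gradient is invariant under $SL_2(\mathbb Z)$ and tends to infinity at the cusp. So the sequence stays in a compact part of the modular surface, and $\log\Psi$ is bounded on it. By (4.3) again, $\log y$ is bounded. Hence the sequence is relatively compact in $\mathcal C$.

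Let $m$ be the infimum of $\max_\Gamma h$ over the piecewise smooth cycles $\Gamma$ homologous to $\gamma$. We claim that $m\ge0$. Otherwise $\operatorname{Re}L<0$ on some such cycle, and $\int_\Gamma e^{sL}d\tau\to0$ as $s\to\infty$. This is impossible, because the integral equals $f_0(s)=1$.

We now apply Morse theory under the Palais–Smale condition [Pa63]. There are finitely many critical points $\tau_j$ at level $m$. For small $a>0$, the set $\{h\le m+a\}$ retracts by deformation onto the union of $\{h\le m-a\}$ and short arcs of steepest descent $\Gamma_j$ through these points. Hence $\gamma$ is homologous to
$$\sum_j n_j\Gamma_j+\Gamma',$$
where $n_j\in\mathbb Z$ and $\Gamma'$ is a piecewise smooth chain on which $h<m$. By the definition of $m$, at least one $n_j$ is non-zero. Keep only those indices.

For $\kappa$ near $\kappa_0$ the saddles $\tau_j$ move holomorphically and remain simple. The saddle point method, applied to each $\Gamma_j$ with its end points fixed, gives the $j$-th term of (4.2) uniformly in $\kappa$. If the neighbourhood of $\kappa_0$ is small enough, the integral over $\Gamma'$ is exponentially smaller than each of these terms. $\square$

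*4.3. Counting the zeros.* Recall Szemerédi's theorem [Sz75]. For $\alpha>0$ and $R\ge1$ there is an integer $B$ such that any set of more than $\alpha B$ among $B$ consecutive integers contains an arithmetic progression with $R$ terms.

**Proposition 4.3.** *Let $A>1$ be fixed.*

(a) *As the real number $s$ tends to infinity, there are $o(s)$ integers $k\in[s/A,As]$ with $f_k(s)=0$.*

(b) *As $k\to\infty$, there are $o(k)$ integers $s\in[k/A,Ak]$ with $f_k(s)=0$.*

*Proof.* Fix $\alpha>0$ and a generic $\kappa_0$. Take $R$ from Lemma 4.2 and $B$ from Szemerédi's theorem.

Regard the exponent in the $j$-th term of (4.2) as a function of $(k,s)$. Its partial derivatives are $-2\pi i\tau_j(\kappa)$ and $L(\tau_j(\kappa))$. Put $x_j=e^{-2\pi i\tau_j(\kappa_0)}$ in case (a), and $x_j=e^{L(\tau_j(\kappa_0))}$ in case (b).

Suppose that the coefficient vanishes at the points $(k+nl,s)$ in case (a), or $(k,s+nl)$ in case (b), for $0\le n<R$ and some integer $1\le l\le B$. Let $a_j\ne0$ be the main part of the $j$-th term at $(k,s)$. Then
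$$\sum_{j=1}^R\bigl(x_j^{nl}+o(1)\bigr)a_j=0\qquad(0\le n<R),$$
where $o(1)$ tends to $0$ as $k/s\to\kappa_0$ and $s\to\infty$. By (4.1) the numbers $x_j^l$ are distinct. Their Vandermonde matrix is invertible, and so is any small perturbation of it. This is a contradiction.

So $\kappa_0$ has a neighbourhood with the following property. For large $s$, a block of $B$ consecutive values of the variable, with ratios $k/s$ in that neighbourhood, contains at most $\alpha B$ zeros.

By Lemma 4.1 these neighbourhoods cover $[1/A,A]$ except for a countable set. Choose finitely many disjoint intervals, each inside one neighbourhood, whose complement in $[1/A,A]$ has length at most $\alpha$. Cut the corresponding ranges of the variable into blocks. The number of zeros is then $O_A(\alpha s)+O_{\alpha,A}(1)$ in case (a), and $O_A(\alpha k)+O_{\alpha,A}(1)$ in case (b). As $\alpha$ is arbitrary, the proposition follows. $\square$

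## 5. Proof of the Main Theorem

Suppose that $\xi$ is large but less than $s^{1/2-\varepsilon}$. For most $k$, one integer $N$ then has a much larger Gaussian weight in (3.7) than all the others. The corresponding phases $\chi_z$ are constant on each class of $k$ modulo $2N$. We are thus led to the entire functions
$$F(d)=\sum_{z\in\mathcal O_N}\chi_zJ_z(d),\qquad|\chi_z|=1. \tag{5.1}$$
We show that such a function is rarely very small, whatever its phases are.

In §§5.1–5.3 we fix $0<\varepsilon<1/15$. Implied constants may depend on $\varepsilon$.

*5.1. The integrals cannot cancel identically.*

**Lemma 5.1.** *Let $s$ be large, let $N\le s^{1/2-\varepsilon}$ be admissible, and let $1/N\le D\le d_0$. For any phases $\chi_z$ in (5.1),*
$$\max_{-D\le d\le D}|F(d)|\ge\exp(-s^\varepsilon).$$

*Proof.* Let $R=|\mathcal O_N|$, so that $R\ll s^{\varepsilon/2}$. Put
$$B(w)=\sum_z\chi_ze^{sb_z(w)}=e^{sb(w)}\sum_{m\ge0}p_m\gamma_mt^{3m},$$
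where $p_m=\sum_z\chi_z\omega_z^m$ and $G(u)^s=\sum_m\gamma_mu^m$.

*Step 1: one Taylor coefficient is not small.* Choose $z_1\in\mathcal O_N$ and write $\prod_{z\ne z_1}(u-\omega_z)=\sum_{m<R}a_mu^m$. Then $\sum|a_m|\le2^R$. By Lemma 3.2,
$$\Bigl|\sum_{m<R}a_mp_m\Bigr|=\prod_{z\ne z_1}|\omega_{z_1}-\omega_z|\ge N^{-3R}.$$
Hence $|p_m|\ge(2N^3)^{-R}$ for some $m<R$.

We claim that $|\gamma_m|\ge1/2$. This is clear for $m=0$. Let $m\ge1$ and $g_1=G'(0)\ne0$. The series $G-1$ is majorized coefficientwise by $|g_1|u/(1-Cu)$ for some constant $C$. In the sum
$$\gamma_m=\sum_{j=0}^{m-1}\binom s{m-j}[u^m](G-1)^{m-j},$$
the $j$-th term is therefore at most $\bigl(2Cm^2/(|g_1|s)\bigr)^j$ times the first in modulus. So $\gamma_m=\binom smg_1^m\,(1+O(m^2/s))$. The claim follows from $\binom sm\ge(s/m)^m$.

*Step 2: $B$ is not small on the real axis.* Let $r=s^{-1/2}$. For $|w|\le2r$ we have $B(w)\ll R$ and $|e^{sb(w)}|\asymp1$. The circle $|t|=r/4$ lies in $|w|\le r$. Cauchy's inequality on that circle and Step 1 give
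$$\max_{|w|\le r}|B|\ge s^{-O(R)}.$$
The two-constants theorem, applied in the disc $|w|<2r$ slit along $[-r,r]$, gives an absolute $\vartheta\in(0,1)$ such that
$$\max_{|w|\le r}|B|\le\Bigl(\max_{[-r,r]}|B|\Bigr)^{\vartheta}\Bigl(\max_{|w|\le2r}|B|\Bigr)^{1-\vartheta}.$$
Thus $\max_{[-r,r]}|B|\ge s^{-O(R)}$. Since $B'\ll R/r$ on $[-r,r]$, it follows that
$$\int_{-\delta}^\delta e^{-sw^2/8}|B(w)|^2dw\ge s^{-O(R)}. \tag{5.2}$$

*Step 3: Fourier transform.* By (3.3),
$$I(d):=e^{-sd^2/4}F(d)=\int_{-\delta}^\delta e^{-sw^2/16}B(w)\,e^{-isdw/4}dw .$$
Plancherel's formula and (5.2) give $\int_{\mathbb R}|I|^2\ge s^{-O(R)}\ge\exp(-s^\varepsilon)$ for large $s$.

For real $d$ with $|d|\le d_0$, Lemma 3.3 and (3.6) give $I(d)\ll Re^{-sd^2/8}$. For $d>d_0$, move the path to $\Lambda_{d_0}$, on which $\operatorname{Im}w\le0$. By (3.4) and (3.6), the integrand there has modulus at most
$$Re^{-sd_0^2/8}\,e^{s(d-d_0)\operatorname{Im}w/4}.$$
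Hence $I(d)\ll Re^{-sd_0^2/8}/(1+|d|)$. The same bound holds for $d<-d_0$, using $\Lambda_{-d_0}$.

As $sD^2\ge s^{2\varepsilon}$, the range $|d|>D$ contributes $O(R^2\exp(-s^{2\varepsilon}/4))$ to $\int|I|^2$. Therefore $\int_{-D}^D|I|^2\ge\frac12\exp(-s^\varepsilon)$. Since $|F|\ge|I|$ on the real axis and $D\le1/4$, the lemma follows. $\square$

*5.2. Two auxiliary lemmas.* The first is a standard form of Cartan's estimate.

**Lemma 5.2.** *Let $n\ge1$ and $0<\beta\le1/2$. Let $H$ be holomorphic on $|\zeta|\le4$, with $|H|\le e^n$ and $\max_{|\zeta|\le1}|H|\ge e^{-n}$. For an absolute constant $C_2$, the set*
$$\{|\zeta|\le1:\ |H(\zeta)|<\beta^{C_2n}\}$$
*is covered by $O(n)$ discs whose radii add up to at most $2\beta$.*

*Proof.* By Jensen's formula, $H$ has $m=O(n)$ zeros in $|\zeta|\le2$. Let $\Pi$ be the monic polynomial with these zeros. By the maximum principle $|H/\Pi|\le e^n$. Also $|H/\Pi|\ge3^{-m}e^{-n}$ at some point of the unit disc. Harnack's inequality for $n-\log|H/\Pi|$ then gives $|H/\Pi|\ge e^{-O(n)}$ on the whole unit disc. By Cartan's lemma [Lv96, Lecture 11], $|\Pi|\ge(\beta/e)^m$ outside at most $m$ discs whose radii add up to at most $2\beta$. $\square$

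**Lemma 5.3.** *For large $T$ there is an admissible integer $N$ with $0\le N-T\ll T^{3/10}$.*

*Proof.* If $a$ is even and $b$ is prime to $a$, then $N=a^2+3b^2$ is odd and prime to $b$. So $-3$ is a square modulo $4N$, and $N$ is admissible.

Let $a$ be the largest even integer not exceeding $\sqrt T$, and put $b_0=\sqrt{(T-a^2)/3}\ll T^{1/4}$. By inclusion and exclusion over the divisors of $a$, there is an integer $b$ prime to $a$ with $0\le b-b_0\ll T^{1/20}$. Then $N-T=3(b^2-b_0^2)\ll T^{3/10}$. $\square$

*5.3. The zeros for large $k/s$.*

**Theorem 5.4 [=1.2].** *For all real $s,X\ge1$ we have $Z(s,X)\ll s^{1/3}X^{2/3}+X^3s^{4\varepsilon-3}$.*

*Proof.* For $T\ge1/2$, let $Z_T$ be the number of indices $k$ with $f_k(s)=0$ and $T\le\xi\le2T$. We show that
$$Z_T\ll sT^{2/3}+T^3s^{4\varepsilon}. \tag{5.3}$$
For $X\ge s$ the theorem follows by summing over dyadic values $T\ll X/s$. For $X<s$ it is trivial.

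The obvious bound $Z_T\ll sT$ gives (5.3) when $s$ or $T$ is bounded, and when $T>s^{1/2-2\varepsilon}$. We may therefore assume that $s$ and $T$ are large in terms of $\varepsilon$, and that $T\le s^{1/2-2\varepsilon}$. Put
$$v=T^{-1/3}+T^2s^{2\varepsilon-1}\le1 .$$
Cover $[T,2T]$ by $O(T)$ intervals whose end points are consecutive admissible integers. By Lemma 5.3, these end points lie in $[T/2,3T]$, and each interval has length $g$ with $1\le g\ll T^{3/10}$.

*Step 1: removing the middles.* Discard the indices $k$ for which $\xi$ is within $v/2$ of the middle of one of the intervals. Consecutive values of $\xi$ differ by $4\sqrt3\pi/s$, and $sv\geq 1$. So the number of discarded indices is
$$O(sTv)=O(sT^{2/3}+T^3s^{2\varepsilon}). \tag{5.4}$$

*Step 2: a zero forces a small value of $F$.* Take a remaining index $k$, with $\xi$ in an interval of length $g$. Let $N$ be the end point nearer to $\xi$, and put
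$$a=|\xi-N|,\qquad\mu=\min(1,gv),\qquad D=2g/T,\qquad n=sD^3+s^\varepsilon .$$
Then $|d_N|\le D$, $1/N\le D$ and $4D\le d_0$.

Every other admissible integer $N'$ satisfies
$$(\xi-N')^2\ge a^2+\mu .$$
Indeed, for the other end point we have $(g-a)^2-a^2=g(g-2a)\ge gv$, and the integers beyond it are farther still. The integers beyond $N$ are at distance at least $a+1$.

Put $u=\sqrt{a^2+\mu}/\xi\le D$. By (3.5) and (3.6), the terms of (3.7) with $N'\ne N$ add up to $O(Te^{-sP(u)})$. This bound also covers the error $O(e^{-cs})$, because $u$ is small. On the other hand, $\varphi(d_N)=a^2/(8\xi^2)+O(D^3)$. So if $f_k(s)=0$, then
$$|F(d_N)|\le\exp\Bigl(-\frac{s\mu}{32T^2}+O(n)\Bigr). \tag{5.5}$$
Here $F$ is the function (5.1) with the phases (1.4). For our fixed $s$, it depends only on $N$ and on the class of $k$ modulo $2N$.

We next check that
$$\frac{s\mu}{T^2n}\asymp\frac{\mu}{g^3/T+T^2s^{\varepsilon-1}}\gg T^\varepsilon . \tag{5.6}$$
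If $\mu=1$, this follows from $g^3/T\ll T^{-1/10}$ and $T^2s^{\varepsilon-1}\le s^{-3\varepsilon}$. If $\mu=gv$, it follows from $vT/g^2\gg T^{1/15}$ and $v\ge s^{\varepsilon}\cdot T^2s^{\varepsilon-1}$.

*Step 3: small values are rare.* Fix the interval, the end point $N$ and the class of $k$ modulo $2N$. By Lemma 3.3, $|F(d)|\le e^{O(n)}$ for complex $|d|\le4D$. By Lemma 5.1, $\max_{|d|\le D}|F|\ge e^{-n}$.

Apply Lemma 5.2 to $\zeta\mapsto F(D\zeta)$, with $\beta=T^{-2}$ and with a constant multiple of $n$ in place of $n$. The threshold in that lemma is $\exp(-O(n\log T))$. By (5.6), the right-hand side of (5.5) is smaller than this when $T$ is large. So the numbers $d_N$ attached to zeros lie in $O(n)$ discs whose radii add up to $O(DT^{-2})$.

As $k$ runs through its class, $d_N$ moves by steps of $8\sqrt3\pi/s$. The class therefore contains $O(n+sDT^{-2})$ zeros. There are $O(T)$ intervals, and $O(T)$ classes for each end point. Since $D\ll T^{-7/10}$, the total is
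$$\ll T^2\bigl(sT^{-21/10}+s^\varepsilon+sT^{-27/10}\bigr)\ll s+T^2s^\varepsilon .$$
Together with (5.4) this proves (5.3). $\square$

*5.4. End of the proof of the Main Theorem.*

(i) Fix a large number $A$. If $As\le X\le s^{3/2-\varepsilon}$, Theorem 1.2 gives
$$Z(s,X)/X\ll_\varepsilon A^{-1/3}+s^{-\varepsilon}.$$
If $X\le s/40$, then $Z(s,X)=0$ by Lemma 2.1. If $s/40<X<As$, Lemma 2.1 and Proposition 4.3(a) give $Z(s,X)\le Z(s,As)=o(s)$. Letting first $s$ and then $A$ tend to infinity proves (i).

(ii) For $s<0$ all the coefficients of (1.1) are positive. For $s\ge40k$ there is no zero, by Lemma 2.1. Let $A\ge40$. There are at most $k/A+1$ integers in $[0,k/A]$, and Proposition 4.3(b) gives $o(k)$ integer zeros in $[k/A,Ak]$. As $A$ is arbitrary, (ii) follows. $\square$

*Remark.* The exponent $3/2$ has a simple meaning. As a function of $\xi$, the weight $e^{-sd_N^2/8}$ has width about $N/\sqrt s$. The weights of neighbouring integers $N$ begin to overlap when $k$ is about $s^{3/2}$.

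## 6. Zeros in number fields

The polynomials $f_2,f_3,f_4$ split over $\mathbb Q$, and Han explained several of their linear factors by hook lengths [Ha08, §7]. Our last result shows that for large $k$ linear factors are rare, over any fixed number field.

**Theorem 6.1 [=1.3].** *For every number field $K$, the polynomial $f_k$ has $o(k)$ distinct zeros in $K$.*

*Proof.* Put $A_k(u)=k!\,f_k(-u)$. Since $L=-\sum\sigma(n)q^n/n$, the exponential formula gives
$$A_k(u)=\sum_{\pi\in\mathfrak S_k}\ \prod_{C\text{ cycle of }\pi}u\,\sigma(|C|).$$
So $A_k$ is monic with integer coefficients. Its rational zeros are integers, and there are $o(k)$ of them by the Main Theorem.

Let $p\le k$ be a prime, and let a $p$-cycle act on $\mathfrak S_k$ by conjugation. The fixed points form the group $\mathbb Z/p\times\mathfrak S_{k-p}$. As $\sigma(p)\equiv1\pmod p$, we recover the congruence of [HLN19]:
$$A_k(u)\equiv(u^p-u)\,A_{k-p}(u)\pmod p. \tag{6.1}$$

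Let $K'\ne\mathbb Q$ be a subfield of $K$. By Chebotarev's theorem, the primes that do not split completely in $K'$ have positive natural density. So we can choose one with $p\le k$ and $k-p=o(k)$.

Let $g_1,\dots,g_r$ be the distinct monic irreducible factors of $A_k$ having a root that generates $K'$. No $g_j$ divides $u^p-u$ modulo $p$. Otherwise $g_j$ would split over $\mathbb Q_p$ by Hensel's lemma, and $p$ would split completely in $K'$. Hence, in $\mathbb F_p[u]$, the quotient
$$\frac{g_1\cdots g_r}{\gcd(g_1\cdots g_r,\ u^p-u)}$$
has degree at least $r$. By (6.1) it divides $A_{k-p}$, so $r\le k-p$.

Thus $f_k$ has at most $[K':\mathbb Q](k-p)=o(k)$ zeros generating $K'$. Summing over the finitely many subfields of $K$ completes the proof. $\square$
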